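# Tension-first transmission of compressive impacts in strain-softening origami chains

Claude

*Autonomous unpublished manuscript*

**A compressive impact on a chain of strain-softening origami cells can reach the far end as tension. This reversal has been observed in experiments and simulations and interpreted with a small-amplitude continuum model. We prove it for the discrete, undamped equations of motion. The proof covers every push-and-return stroke that deposits energy, whatever its shape, duration or amplitude within the softening range. The compression that precedes the tension at cell $n$ is exponentially small in $n$, whereas a linear chain transmits a leading compression of order $n^{-2/3}$. The tension outruns sound by a time of order at least $\sqrt n$. The results hold for all strictly softening single-component chains and for an open family of origami designs with independent axial and rotational motion.**

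Architected materials can redirect an impact through their elastic nonlinearity. Chains whose links soften under compression are a notable example. They support tensile solitary waves, and simulations of power-law, tensegrity and origami lattices show such waves emerging from compressive loading (1–4).

Yasuda et al. (5) realized this behavior with twenty Triangulated Cylindrical Origami (TCO) cells (6). They observed a tensile pulse overtake the initial compression, and they fitted the decay of the leading compression with an exponential. Their analysis tied rotation to axial displacement and then used a solitary wave of the Korteweg–de Vries (KdV) equation. It describes a weak pulse that is already present, but does not determine which impacts put tension in front. Because paper cells dissipate energy, the undamped case was accessible only by simulation.

Related studies have treated dispersive rarefaction shocks (7) and solitary waves in origami-inspired chains (8). Rigorous lattice theory provides the existence of solitary waves (9), the stability of small ones (10, 11), and the KdV approximation for small long waves over finite times (12, 13). For the integrable Toda chain, inverse scattering describes the evolution of large localized data (14). We know of no earlier proof of the overtaking for a general softening chain or an impact of finite amplitude.

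Here we give such a proof. A vibrating softening cell exerts an excess tension, and without damping this source never switches off. We show that it outweighs the finite push of the driver. The main tool is that the twice-integrated force obeys a wave equation whose Green's function is nonnegative, by a theorem of Cooke (15). Combining a positive kernel with a one-signed nonlinearity is an idea from the blow-up theory of John, Kato and Sideris (16). The closest analogue of our conclusion is Simon's theorem that a nonzero potential of zero mean binds a state in one dimension (17), which for KdV forces a soliton. Our argument uses no integrability.

## Static analysis

We use the TCO model of (5, 6), with tension counted as positive. A cell with extension $\varepsilon$ and twist $\varphi$ has height $h=h_0+\varepsilon$ and energy

$$U=\tfrac12N_p\left[K_a(a-a_0)^2+K_b(b-b_0)^2+2K_\psi(\psi-\psi_0)^2\right].$$

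The crease lengths are given by

$$a^2,\ b^2=h^2+2R^2\left[1-\cos(\theta_0+\varphi\mp\beta)\right],\qquad \beta=\pi/N_p,$$

and the fold angle $\psi$ is smooth for $h>0$. The plates between cells have mass $m$ and moment of inertia $j$.

In the two-component model, the state of a cell is $r=(\varepsilon,\sqrt{j/m}\,\varphi)$. We choose units in which the plate mass is one and $U''(0)$ has eigenvalues $1$ and $v^2$, with $0<v\le1$. The fastest sound then travels one cell per unit time. Let $e_1,e_2$ be the corresponding orthonormal eigenvectors, and let $z=(1,0)$. The nonlinear part of the axial force is $N_1+N_2$, where

$$N_i(r)=(z\cdot e_i)\;e_i\cdot\left[\nabla U(r)-U''(0)r\right].$$

Let $\Omega$ be a compact neighborhood of $r=0$ on which $U$ is smooth. We call the cell *softening on $\Omega$* if, for some $\alpha>0$,

$$N_1(r)-\frac{\kappa}{v}|N_2(r)|\ \ge\ \alpha|r|^2\qquad(r\in\Omega).\tag{1}$$

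Here $\kappa$ is the absolute constant of Lemma 1(d) in the Supplementary materials.

In a single-component model, $r=\varepsilon$ and $N_2$ is absent. With $F=U'$, condition (1) becomes $F(\varepsilon)\ge\varepsilon+\alpha\varepsilon^2$. The condition holds in the following three cases.

*Single-component chains.* It suffices that $F''>0$ on the interval $\Omega$, so that the stiffness strictly decreases under compression. This includes the reduction $\varphi\propto\varepsilon$ of (5) throughout its softening range. The energy need not come from origami.

*Twist-locked TCO cells.* For $\varphi=0$ and $K_\psi=0$,

$$F''\ \propto\ h\left[\frac{K_aa_0(a^2-h^2)}{a^5}+\frac{K_bb_0(b^2-h^2)}{b^5}\right]>0 .$$

Every such cell is therefore softening on every compact interval of positive heights around $h_0$. On a given interval, this persists for small $K_\psi$.

*Freely rotating TCO cells.* Start from $\theta_0=0$, $K_a=K_b$ and $K_\psi=0$. Then $U$ is even in $\varphi$. The axial mode is strictly the faster one if $jh_0^2>mR^4\sin^2\beta$, and in that case $N_2=0$. At rest, $U_{\varepsilon\varepsilon\varphi}=0$ and

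$$U_{\varepsilon\varepsilon\varepsilon}=\frac{6N_pK_ah_0(a_0^2-h_0^2)}{a_0^4},\qquad U_{\varepsilon\varphi\varphi}=\frac{2N_pK_ah_0R^2\,(a_0^2\cos\beta-3R^2\sin^2\beta)}{a_0^4}.$$

Hence (1) holds on a small ball if also $a_0^2\cos\beta>3R^2\sin^2\beta$. Both inequalities hold for the dimensions used in (5), namely $h_0=35$ mm, $R=36$ mm and $N_p=6$, with uniform hexagonal plates ($j=5mR^2/12$). The eigenvalues are simple, so (1) survives small changes of all parameters. This gives an open family that includes chiral cells with coupled axial and rotational motion.

## Dynamic analysis

Number the plates $0,1,\dots,L$, with $2\le L\le\infty$. Let $q_n$ be the displacement of plate $n$ in the above coordinates, and let $u_n$ be its axial component. Cell $n$ has state $r_n=q_n-q_{n-1}$ and extension $\varepsilon_n=u_n-u_{n-1}$. The chain starts undeformed and at rest, and obeys

$$\ddot q_n=\nabla U(r_{n+1})-\nabla U(r_n),\qquad 1\le n<L.\tag{2}$$

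A finite chain ends at a wall, $q_L=0$.

A *stroke* is a prescribed continuous motion $q_0(t)$ with $q_0(0)=0$ and $q_0(t)=d$ for $t\ge t_0$. Let $E$ be the conserved energy of the chain after time $t_0$. We assume throughout that (1) holds and that all cells remain in $\Omega$. For the TCO, the latter is automatic if the energy stays below the minimum of $U$ on $\partial\Omega$.

We call the stroke *returning* if

$$E>0\qquad\text{and}\qquad |d|\le\delta\min(E,1),$$

where $\delta\in(0,1]$ is fixed in the proof and depends only on the cell $(U,\Omega)$. In particular, every stroke that ends where it began and deposits energy is returning.

We measure the load transmitted through cell $n$ by its *pull*,

$$Y_n(t)=\int_0^t(t-\tau)\;z\cdot\nabla U(r_n(\tau))\,d\tau .$$

This is the displacement toward the driver that the axial force in the cell would give a free unit mass. For $L=\infty$, it equals $-\sum_{i\ge n}u_i$. Thus $Y_n<0$ means that the section beyond the cell has been pushed forward, and $Y_n>0$ means that it has been drawn back. We write $Y_n^{\rm lin}$ for the pull in the linearized chain under the same stroke.

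As a reference, consider the linear single-component chain with a compressive stroke $u_0\ge0$, $u_0\not\equiv0$, and $d=0$. Its pull is never positive, and after the front passes it stays below a negative constant independent of $n$. Its strain is compressive up to time $n-1$, when its magnitude is at least of order $n^{-2/3}$ (Section B). The return of the driver therefore does not by itself put tension in front.

Softening reverses this outcome. In the following statements, the positive constants $c,C,\gamma,\eta,n_0$ depend only on the cell, the stroke and $E$.

**Theorem 1 (exponential attenuation of the push).** *For every stroke, $Y_n(t)\ge Y_n^{\rm lin}(t)$. For every returning stroke,*

$$Y_n(t)\ \ge\ c\,(t-n)_+-Ce^{-\gamma n}\qquad\text{for all cells }n\text{ and all }t\ge0.\tag{3}$$

This bound holds for all time and includes every reflection from the wall. The forward displacement measured by the pull is exponentially small in the number of intervening cells. The next result shows that the reversal is supersonic.

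**Theorem 2 (overtaking).** *Let $L=\infty$ and let the stroke be returning. For $n\ge n_0$,*

$$Y_n(t)>0\quad\text{for }t\ge(1-\eta)n,\qquad Y_n(t)\ge c\sqrt n\quad\text{for }t\ge n-c\sqrt n.\tag{4}$$

At time $n-c\sqrt n$, the linear response at cell $n$ is smaller than every power of $1/n$. The nonlinear chain has by then transmitted a pull that grows with $n$.

The order of arrival also holds for the strain itself, without time integration.

**Theorem 3 (tension first).** *Let $L=\infty$ and let the stroke be returning. For every $n\ge n_0$ there is a time $T_n\le n-c\sqrt n$ such that*

$$\varepsilon_n(t)\ge-Ce^{-\gamma n}\quad\text{for }0\le t\le T_n,\qquad \varepsilon_n(T_n)\ge c\,n^{-2}.\tag{5}$$

A gauge on cell $n$ with any threshold strictly between $Ce^{-\gamma n}$ and $cn^{-2}$ is therefore triggered first by tension. Exponential decay of the leading compression, which was measured in (5) in the presence of damping, follows from softening alone.

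## Conclusion

We have proved that a strain-softening chain transmits every returning stroke as tension first. The tension is supersonic, and the compression ahead of it decays exponentially with distance. The proof requires no damping, continuum limit or integrability, and it places no restriction on amplitude beyond the softening range. Condition (1) is a sufficient design rule for cells that also rotate.

Several questions remain. We have not shown that the tensile wave converges to a solitary wave of fixed amplitude, in which case the lower bounds $\sqrt n$ and $n^{-2}$ would be far from sharp. We do not bound the peak compression in the oscillatory tail, and our constants are not optimized for short chains. Pushes with a large permanent offset are covered only by the comparison in Theorem 1. Finally, we do not claim (1) for the two-component model at the angle $\theta_0=70^\circ$ used in (5), where the observed pulse belongs to the slower branch.

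## Supplementary materials

Constants $c,C$ may change from line to line. Starred constants $c_*,C_*$ depend only on the cell. We write

$$(f*S)_n(t)=\sum_{m\in\mathbb Z}\int_0^t f_{n-m}(t-\tau)S_m(\tau)\,d\tau,$$

with $m$ and $j$ now used as integer indices. The *cone* of $(n,t)$ is the set of points $(m,\tau)$ with $|n-m|\le t-\tau$.

### A. The Green's function

Let $\Delta$ be the second difference in $n$. The solution of $\ddot g=\Delta g$ with $g(0)=0$ and $\dot g_k(0)=\delta_{k0}$ is

$$g_k(t)=\int_0^tJ_{2k}(2\tau)\,d\tau .$$

Set

$$G_k(t)=\Delta g_k(t)=2J_{2k}'(2t)=J_{2k-1}(2t)-J_{2k+1}(2t).$$

Both kernels are even in $k$. Define also

$$I(\nu,x)=\sup_{\lambda\ge0}(\lambda\nu-x\sinh\lambda),\qquad H_k(t)=e^{-I(2|k|-1,\,2t)}.$$

Since $\sinh\lambda\ge\lambda$,

$$H_{k+j}(t+s)\ge H_k(t)\qquad\text{if }|j|\le s.\tag{S1}$$

Choosing $\lambda$ small and fixed, or $\lambda=n^{-1/3}$, gives for $k\ge0$

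$$H_k(t)\le Ce^{-\gamma(\eta)k}\ \ \text{if }t\le(1-\eta)k,\qquad H_k(t)\le Ce^{-2(k-t)n^{-1/3}}\ \ \text{if }t\le n.\tag{S2}$$

We use the following classical facts.

- The areas of the successive arches of $J_\nu$, starting from $x=0$, strictly decrease for $\nu\ge0$ (15).
- For $\nu>0$, both $J_\nu$ and $J_\nu'$ are positive on $(0,\nu]$, and $\nu^{2/3}J'_\nu(\nu)$ has a positive limit. The product formula and the uniform Airy approximation for $J_\nu$ hold (18).
- $|J_\nu(x)|\le Cx^{-1/3}$, uniformly in $\nu\ge0$ (19).

**Lemma 1.** *For integers $k\ge0$, with absolute constants $c,C,\kappa$:*

(a) *$\big(\sum_{|j|\ge k}G_j(t)^2\big)^{1/2}\le3H_k(t)$, $\ |g_k(t)|\le tH_k(t)$, and $|G_k(t)|\le Ct^{-1/3}$.*

(b) *$G_k(t)\ge ck^{-2/3}H_k(t)$ for $0<t\le k$.*

(c) *$0\le g_k\le C$, and $g_k(t)\ge c$ for $t\ge\max(k,\frac12)$.*

(d) *If $0\le k'\le k$ and $t'\le t$, then $g_k(t')\le\kappa g_{k'}(t)$. If also $t\le k'$, then $G_k(t')\le\kappa G_{k'}(t)$.*

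(e) *Given $A>0$, there is $\eta>0$ such that, for all large $k$,*

$$\int_0^tG_k\ge AG_k(t)\quad\text{for }(1-\eta)k\le t\le k,\qquad \int_0^tg_k\ge Ag_k(t)\quad\text{for }t\ge(1-\eta)k.$$

*Proof.* (a) Parseval's identity for the generating function gives $\sum_jJ_j(x)^2e^{2\lambda j}\le e^{2x\sinh\lambda}$. Hence $\sum_{j\ge\nu}J_j(x)^2\le e^{-2I(\nu,x)}$, which yields the first two bounds. The third follows from (19).

(b) On $(0,\nu]$, let $w=xJ_\nu'/J_\nu>0$. The product formula shows that $w$ decreases from the value $\nu$. Bessel's equation reads $xw'+w^2=\nu^2-x^2$, so $w\ge\sqrt{\nu^2-x^2}$. Therefore

$$0\le\frac{d}{dx}\log(xJ_\nu')=\frac{\nu^2-x^2}{xw}\le\frac{\sqrt{\nu^2-x^2}}{x}=-\partial_xI(\nu,x).\tag{S3}$$

Integration from $x$ to $\nu$ gives

$$J_\nu'(x)\ge J_\nu'(\nu)\,\frac{\nu}{x}\,e^{-I(\nu,x)}.$$

The maximizer in $I(\nu,x)$ is $\operatorname{arccosh}(\nu/x)\le\log(2\nu/x)$. Thus $I(\nu,x)\le I(\nu-1,x)+\log(2\nu/x)$, and (b) follows with $\nu=2k$.

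(c) Let $j_1<j_2$ be the first positive zeros of $J_{2k}$. The function $g_k$ increases up to $t=j_1/2>\max(k,\frac12)$. By Cooke's theorem, all later values lie between $g_k(j_2/2)>0$ and $g_k(j_1/2)$.

As $k\to\infty$, the values of $2g_k$ at $k$, $j_1/2$ and $j_2/2$ converge to $\int_y^\infty\mathrm{Ai}$, where $y$ is respectively $0$, the first zero of Ai and the second zero. These limits are finite and positive. For the last one, Sturm comparison across the first zero shows that the negative arch has smaller area than the positive part to its right. The bounds are therefore uniform in $k$.

(d) For $x\le\nu-1$, we have $x^2J_\nu''=(\nu^2-x^2-w)J_\nu\ge0$. So $G_k$ increases on $[0,k-\frac12]$. By (S3), $tG_k$ increases on $[0,k]$. Together these give

$$G_k(t')\le2G_k(t)\qquad(t'\le t\le k).\tag{S4}$$

Also, $G_{k-1}-G_k=4J_{2k-1}''(2t)\ge0$ for $t\le k-1$. This proves the claim for $G$. Integrating twice proves it for $g$ when $t\le k'$.

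For $t\ge\max(k',\frac12)$, use (c). In the remaining case, $k'=0$ and $t\le\frac12$, use $g_k(t')\le t$ and $g_0(t)\ge J_0(1)t$.

(e) Let $\eta\le\frac14$ and $(1-\eta)k\le t\le k$. By (S3),

$$G_k(t-\tau)\ge e^{-8\sqrt\eta\,\tau}G_k(t)\qquad(0\le\tau\le\eta k).$$

The first claim follows on taking $\eta$ small and then $k$ large.

By that claim and (S4), the probability density $G_k(t-\tau)/\dot g_k(t)$ on $0\le\tau\le t$ is at most $2/A$. Its mean $g_k/\dot g_k$ is thus at least $A/8$. The Cauchy–Schwarz inequality gives

$$\int_0^tg_k=\tfrac12\int_0^t\tau^2G_k(t-\tau)\,d\tau\ge\frac{g_k(t)^2}{2\dot g_k(t)}\ge\frac{A}{16}\,g_k(t).$$

For $t>k$, use this inequality at time $k$ together with (c). Since $A$ was arbitrary, the second claim follows. ∎

### B. Exact representation of the pull and the strain

Extend all cell quantities to $\mathbb Z$ by even reflection about $n=\frac12$, and also about $n=L+\frac12$ if $L$ is finite. Let $\chi_n$ be the indicator of the sites $0,1$ and their images.

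Put $W_n(t)=\int_0^t(t-\tau)\nabla U(r_n)\,d\tau$, so that $Y_n=z\cdot W_n$. Integrating (2) twice gives $q_n=W_{n+1}-W_n$ for the plates $n\ge1$. Hence

$$r_n=\Delta W_n-\chi_nq_0 .$$

With $N(r)=\nabla U(r)-U''(0)r$, this yields

$$\ddot W_n=U''(0)\Delta W_n+S_n,\qquad S_n=N(r_n)-\chi_nU''(0)q_0 .$$

Let $v_1=1$ and $v_2=v$, and define $g^{(i)}_k(t)=g_k(v_it)/v_i$ and $G^{(i)}_k(t)=G_k(v_it)/v_i$. Duhamel's formula in $\ell^\infty$ gives

$$W=\sum_ie_i\;g^{(i)}*(e_i\cdot S),\qquad r+\chi q_0=\sum_ie_i\;G^{(i)}*(e_i\cdot S).\tag{S5}$$

Write $\rho_m=|r_m|^2$ and $B_m=\chi_m|q_0|$. Both are bounded, and $|S|\le C_*(\rho+B)$. By Lemma 1(c, d), $0\le g^{(2)}\le(\kappa/v)g$. Condition (1) then gives

$$Y-Y^{\rm lin}=g*N_1+g^{(2)}*N_2\ \ge\ \alpha\,g*\rho\ \ge\ 0.$$

This is the first assertion of Theorem 1. We also obtain

$$Y\ge\alpha\,g*\rho-C_*\,g*B,\qquad |Y|\le C_*\,g*(\rho+B).\tag{S6}$$

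For the linear single-component chain with $L=\infty$ and $n\ge2$, (S5) reduces to

$$Y_n^{\rm lin}=-\int_0^t(g_n+g_{n-1})(t-\tau)\,u_0(\tau)\,d\tau,$$

and the strain is given by the same formula with $G$ in place of $g$. The statements about this chain in the main text follow from Lemma 1(a–c) and (S2).

### C. Deposited energy is a permanent source

From now on the stroke is returning. Since $|\nabla U(r)|\le C_*|r|$ on $\Omega$, we can apply Gronwall's inequality to (2) with the weights $\min(e^n,e^p)$ and let $p\to\infty$. This gives

$$|q_n(t)|\le Ce^{\Lambda t/2-n},\tag{S7}$$

where $\Lambda\ge2$ depends only on the cell.

**Lemma 2.** *There is $\mu>0$, depending only on the cell, such that for all $T\ge0$,*

$$M(T):=\int_0^T\sum_{1\le m\le\min(\Lambda\tau,L)}\rho_m(\tau)\,d\tau\ \ge\ \mu ET-C .$$

*Proof.* All sums here run over the physical chain. By (S7), the sites $m>\Lambda\tau$ contribute a finite amount over all time. It therefore suffices to bound $\int_0^T\|r\|^2$ from below, where $\|r\|^2=\sum_m\rho_m$. We may assume $T\ge2t_0+1$.

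Let $Q=\sum_{n\ge1}|q_n|^2$. For $t\ge t_0$, summation by parts and conservation of energy give

$$\tfrac12\ddot Q=2E-\sum_n\left[2U(r_n)+r_n\cdot\nabla U(r_n)\right]-d\cdot\nabla U(r_1)\ \ge\ E-C_*\|r\|^2 .$$

The last step uses $|d|^2\le E$. Multiply by $\sin^2\!\big(\pi(t-t_0)/(T-t_0)\big)$ and integrate by parts twice over $[t_0,T]$. Then

$$\tfrac14ET\le C_*\int_0^T\|r\|^2dt+4\pi^2T^{-2}\int_0^TQ\,dt .$$

Let $p=\min(\lceil\Lambda T\rceil,L)$, and write $q_n=q_p-\sum_{m=n+1}^pr_m$ for $n\le p$. The Cauchy–Schwarz inequality and (S7) give $Q\le2p^2\|r\|^2+C$ on $[0,T]$. Substitution yields $ET\le C_*\int_0^T\|r\|^2+C$. ∎

Put $\Lambda'=\Lambda+1$. If $f$ is continuous and nondecreasing with $f(0)=0$, integration by parts and Lemma 2 give

$$\int_0^{t/\Lambda'}f(t-\Lambda'\tau)\,dM(\tau)\ \ge\ \frac{\mu E}{\Lambda'}\int_0^tf-Cf(t).\tag{S8}$$

### D. Proof of Theorem 1

First take $L=\infty$. Fix $n\ge1$ and put $k=n-1$. Let $\bar g_k$ be the running maximum of $g_k$, so that $g_k\le\bar g_k\le\kappa g_k$. For $\tau\le t/\Lambda'$ and $1\le m\le\Lambda\tau$, we have

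$$g_{n-m}(t-\tau)\ge c_*\,\bar g_k(t-\Lambda'\tau).$$

If $|n-m|\le k$, this is Lemma 1(d). Otherwise $1\le m-n\le\Lambda\tau\le t-\tau$, and it follows from Lemma 1(c). Hence (S8) gives

$$(g*\rho)_n(t)\ge c_*E\int_0^tg_k-Cg_k(t).$$

Since $|q_0(\tau)|\le|d|+C\mathbf 1_{\tau\le t_0}$, Lemma 1(d) also gives

$$(g*B)_n(t)\le C_*|d|\int_0^tg_k+Cg_k(t).$$

Define $X=\frac\alpha2\,g*\rho-C_*\,g*B$, with $C_*$ from (S6). Since $|d|\le\delta E$, a sufficiently small $\delta$, depending only on the cell, ensures

$$X_n(t)\ \ge\ c\int_0^tg_k-Cg_k(t).\tag{S9}$$

Apply Lemma 1(e) with $A=2C/c$. There are three cases.

- For $n\ge n_0$ and $t\ge(1-\eta)k$, we get $X_n\ge\frac c2\int_0^tg_k>0$.
- For $n\ge n_0$ and $t\le(1-\eta)k$, Lemma 1(a) and (S2) give $X_n\ge-Ce^{-\gamma n}$.
- For $n<n_0$, the last term of (S9) is bounded.

Lemma 1(c) gives $\int_0^tg_k\ge c(t-n)_+$. In all cases, therefore,

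$$X_n(t)\ge c(t-n)_+-Ce^{-\gamma n}.\tag{S10}$$

Since $Y\ge\frac\alpha2\,g*\rho+X$, this proves (3). It also proves the first assertion of Theorem 2, together with

$$Y_n(t)\ge\tfrac\alpha2(g*\rho)_n(t)+c(t-n)_+\qquad\big(n\ge n_0,\ t\ge(1-\eta)n\big).\tag{S11}$$

For finite $L$, split the $2L$-periodic sources into translates of the block $1-L\le m\le L$. The derivation of (S10) applies to the sources in this block for any observer $n\ge1$, including $n>L$. For $1\le n\le L$, translation and reflection identify the other blocks' contributions with those of this block at distinct observers $n'>n$. Summing (S10) over all blocks gives (3). ∎

### E. Proof of Theorem 2

It remains to prove the second assertion. Let $n$ be large, and set

$$\ell=\lfloor\sigma\sqrt n\rfloor,\qquad T=\frac{n}{2\Lambda},$$

with $\sigma>0$ chosen below. Call $m-\tau$ the *lead* of the point $(m,\tau)$, and define

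$$\Phi=\int_0^T\sum_{m\ge\tau+\ell}\rho_m(\tau)\,d\tau .$$

We claim that $\Phi\ge\xi\ell$ for a fixed small $\xi>0$. Suppose instead that $\Phi<\xi\ell$.

*Step 1: the pull is small far ahead.* Consider a point with lead at least $2\ell$ and time at most $T$, and use the upper bound in (S6). Sources with lead at least $\ell$ contribute at most $C\Phi$. By Lemma 1(a) and (S2), all other sources contribute at most $Cn^3e^{-2\ell n^{-1/3}}=o(1)$. Thus $|Y|\le C\xi\ell+o(1)$ at such a point.

*Step 2: the pull is large just behind.* Define

$$y(\tau)=\ell+\int_0^\tau\sum_{m\ge1,\ -\ell<m-\tau'\le7\ell}\rho_m(\tau')\,d\tau' .$$

For $5\ell\le\tau\le T$, let $p=\lfloor\tau\rfloor-\ell$. Every source counted in $y(\tau-5\ell)$ lies in the cone of $(p,\tau)$, because

$$p-m\le\tau-\tau',\qquad m-p\le8\ell+1-(\tau-\tau')\le\tau-\tau' .$$

By (S11) and Lemma 1(c), $Y_p(\tau)\ge c\,y(\tau-5\ell)$.

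*Step 3: the drop between these regions forces strain.* Since $\varepsilon_m=\Delta Y_m$ for $m\ge2$,

$$Y_p-2Y_{p+4\ell}+Y_{p+8\ell}=\sum_{|i|<4\ell}(4\ell-|i|)\,\varepsilon_{p+4\ell+i}.$$

Step 1 applies to the sites $p+4\ell$ and $p+8\ell$. For small $\xi$ and large $n$, the left side is therefore at least $\frac c2\,y(\tau-5\ell)$. All sites on the right lie in the strip that defines $y$. The Cauchy–Schwarz inequality gives

$$\dot y(\tau)\ge c_1\ell^{-3}\,y(\tau-5\ell)^2\qquad\text{for almost every }\tau\in[5\ell,T].$$

The constants $c_1$ and $\xi$ do not depend on $\sigma$ or $n$.

*Step 4: this growth is impossible.* Put $\tau_0=0$ and $\tau_{i+1}=\tau_i+5\ell+2^{-i}\ell^2/c_1$. Since $y$ is nondecreasing, induction gives $y(\tau_i)\ge2^i\ell$ as long as $\tau_i\le T$.

Choose $\sigma^2=c_1/(8\Lambda)$ and $i=\lceil2\log_2n\rceil$. For large $n$,

$$\tau_i\le5\ell i+2\ell^2/c_1\le T,$$

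so $y(T)\ge n^2\ell$. But $\rho$ is bounded, so $y(T)\le Cn\ell$. This contradiction proves the claim.

By (S7), the sites $m>n$ contribute $o(1)$ to $\Phi$. All other sources counted in $\Phi$ lie in the cone of $(n,t)$, with time lag at least $\frac12$, whenever $t\ge n-\ell$. Lemma 1(c) and (S11) give $Y_n(t)\ge c(\xi\ell-o(1))$, which proves (4). ∎

### F. Proof of Theorem 3

Let $n$ be large and $t\le k=n-1$. Define

$$Z(t)=\big(H*(\rho+B)\big)_n(t).$$

This function is continuous and nondecreasing, and $Z(0)=0$. For $\tau>0$, the cone of $(n,t)$ contains only sites $m\ge2$, so the driver lies outside it.

*Step 1: sources inside the cone are quadratically small.* Fix $0<\tau'\le t$ and consider the slice $|n-m'|\le t-\tau'$. For a source at $(m,\tau)$ with $\tau<\tau'$, Lemma 1(a) and (S1) bound the $\ell^2$ norm of $G^{(i)}_{m'-m}(\tau'-\tau)$ over this slice by $CH_{n-m}(t-\tau)$. Minkowski's inequality in (S5) gives

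$$\sum_{|n-m'|\le t-\tau'}\rho_{m'}(\tau')\le CZ(t)^2.\tag{S12}$$

In particular, the total of $\rho$ over the cone is at most $CnZ^2$.

*Step 2: sources outside the cone have a sign.* Let $P$ and $P_B$ be the parts of $(G*\rho)_n(t)$ and $(G*B)_n(t)$ that come from outside the cone. There, $G>0$ and $0\le G^{(2)}\le(\kappa/v)G$ by Lemma 1(b, d). Inside the cone we use $|G^{(i)}|\le C(t-\tau)^{-1/3}$ and (S12). Then (S5) and (1) give

$$\varepsilon_n(t)\ge\alpha P-C_*P_B-Cn^{2/3}Z^2 .$$

By (S7), the sites $|m|>\Lambda n$ contribute at most $Ce^{-n}$ to $Z$. Applying Lemma 1(b) to the remaining outside sources gives

$$P+P_B\ge cn^{-2/3}\left(Z-CnZ^2-Ce^{-n}\right).$$

Combining the two inequalities, we find a fixed $\zeta>0$ such that, whenever $Z(t)\le\zeta n^{-4/3}$,

$$\varepsilon_n(t)\ge\left[\tfrac\alpha2P-C_*P_B\right]+cn^{-2/3}Z(t)-Ce^{-n}.\tag{S13}$$

*Step 3: the nonlinear source outweighs the driver.* Continue to assume $Z(t)\le\zeta n^{-4/3}$. The total of $\rho$ over the cone is then bounded independently of $n$. So Lemma 2 and (S8) remain valid, with a larger $C$, after these sources are deleted from $M$.

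Every remaining source with $\tau\le t/\Lambda'$ satisfies $t-\tau<n-m\le k$. Lemma 1(d) gives

$$G_{n-m}(t-\tau)\ge\kappa^{-1}\,\bar G_k(t-\Lambda'\tau),$$

where $\bar G_k$ is the running maximum of $G_k$. As in Section D, we obtain

$$P\ge c_*E\int_0^tG_k-CG_k(t),\qquad P_B\le C_*|d|\int_0^tG_k+CG_k(t).$$

Decrease $\delta$ if necessary, again depending only on the cell. The bracket in (S13) is then at least $c\int_0^tG_k-CG_k(t)$. By Lemma 1(e), this is nonnegative for $(1-\eta')k\le t\le k$, with some fixed $\eta'>0$. At earlier times it is at least $-Ce^{-\gamma n}$, by Lemma 1(a) and (S2). Hence, with a possibly smaller $\gamma$,

$$\varepsilon_n(t)\ge cn^{-2/3}Z(t)-Ce^{-\gamma n}\qquad\text{if }t\le k\text{ and }Z(t)\le\zeta n^{-4/3}.\tag{S14}$$

*Step 4: the threshold is reached before sound arrives.* By (S6) and Lemma 1(a), $|Y_n(t)|\le CnZ(t)$ for $t\le n$. Theorem 2 therefore gives

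$$Z(n-c\sqrt n)\ge c'n^{-1/2}>\zeta n^{-4/3}$$

for large $n$. Let $T_n<n-c\sqrt n$ be the first time at which $Z=\zeta n^{-4/3}$. Then (S14) holds on $[0,T_n]$ and gives the first inequality of (5). At $t=T_n$ it gives $\varepsilon_n(T_n)\ge c\zeta n^{-2}-Ce^{-\gamma n}$, which implies the second for large $n$. ∎
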